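\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\Frac}{\mathsf{Frac}}
\DeclareMathOperator{\ord}{\mathsf{ord}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\gU}{\mathfrak{U}}
\newcommand{\gW}{\mathfrak{W}}
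\newcommand{\lar}{\longrightarrow}

\title{Singular curves and centralizers in the first Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which curves of geometric genus zero or one are spectra of maximal commutative subalgebras of the first Weyl algebra: they are exactly the integral affine curves with one place at infinity. In particular, every reduced curve singularity occurs on such a spectrum. The same answer holds for every domain Morita equivalent to the Weyl algebra.
\end{abstract}

\maketitle

This article is concerned with the isomorphism types of maximal commutative subalgebras of the Weyl algebra $\gW=\CC[z][\partial]$. By a theorem of Amitsur and Flanders \cite{Am}, these subalgebras are the centralizers of the non--scalar elements of $\gW$.

In 1968 Dixmier \cite{Dix1} found a centralizer whose field of fractions is not rational. For $D=\partial^2-z^3-\beta$ with $\beta\in\CC^*$, the operators
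\begin{equation}\label{E:Dixmier}
P=D^2-2z\quad\mbox{and}\quad Q=D^3-\tfrac32(zD+Dz)
\end{equation}
satisfy $[P,Q]=0$ and $Q^2=P^3+\beta$, and they generate the centralizer of $P$. In general, a maximal commutative subalgebra $\gB\subset\gW$ is the coordinate ring of an integral affine curve, its \emph{spectral curve}. This curve has \emph{one place at infinity}: its normalization is the complement of one point in a smooth projective curve. The genus of the latter is the \emph{geometric genus} of $\gB$.

If power series coefficients are allowed, then every curve with one place at infinity is a spectral curve, see \cite{Mum1}. Polynomial coefficients are much harder to achieve, and the classification of commutative subalgebras of $\gW$ is an open problem, see for instance \cite{PRZ}. Its first part is the following

\smallskip
\noindent
\textbf{Problem}. Which curves with one place at infinity are spectra of maximal commutative subalgebras of $\gW$? In particular, which singularities can such a spectrum have?

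\smallskip
Mironov \cite{Mir} constructed commuting pairs in $\gW$ satisfying hyperelliptic equations of any genus, and Mokhov \cite{Mok} derived from them examples of higher rank. Mironov and Zheglov \cite{MZ} found infinitely many inequivalent pairs for every Weierstra\ss{} cubic. Davletshina and Mironov \cite{DM} treated the generic equation of genus two. Centralizers of homogeneous elements give monomial curves, see \cite{GGV}, and Makar-Limanov \cite{ML} proved that centralizers of rank one have geometric genus zero. As far as we know, the Problem was open even for rational curves. Maximality is the whole difficulty here. A subalgebra $R\subset\CC[t]$ of finite codimension embeds into $\gW$ by $t\mapsto\partial$, but we need an embedding under which every element of $\CC[t]\setminus R$ acquires a pole.

We solve the Problem in geometric genus zero and one, with no restriction on the arithmetic genus: \emph{all such curves occur}. This also answers the second question completely, since every reduced curve singularity lies on a rational curve. The first question in geometric genus at least two is not settled here.

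The usual way to make a spectral curve more singular is a Darboux transformation. One takes a finite dimensional space $V$ of generalized eigenfunctions and a subspace $U\subset V$, and the new algebra is the stabilizer of $U$, see Wilson \cite{Wil} and Bakalov, Horozov and Yakimov \cite{BHY}. In general the resulting operators have poles. In the language of Cannings and Holland \cite{CH}, they are endomorphisms of a non--principal ideal of $\gW$. We avoid the poles by working in a subalgebra $\gU_d\subset\gW$ which is a quotient of $U(\mathfrak{sl}_2)$ and acts on $V=\CC[z]/(z^d)$. Automorphisms of $\gU_d$ induce the whole group $\SL(V)$. Hence they move any subspace $U$ to one of the form $z^kV$, for which the Darboux transformation is conjugation by $z^k$. It then remains to embed the normalization into $\gU_d$ while prescribing the torsion module $V$. For an elliptic curve, we show that the support of $V$ runs through a complete linear system as the embedding varies, apart from the divisors passing through infinity.

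Section \ref{S:Centr} collects the facts about centralizers that we need. In Section \ref{S:Gluing} we prove the gluing result, Theorem \ref{T:gluing}, and verify its hypothesis for the affine line. Section \ref{S:Elliptic} does the same for elliptic curves, see Theorem \ref{T:divisor} and Theorem \ref{T:elliptic}. The answer to the Problem is Theorem \ref{T:main} in Section \ref{S:Main}, which also contains its consequences and explicit examples.

\smallskip
\noindent
\textit{List of notations}.

\smallskip
\noindent
1.~All algebras and subalgebras are unital and defined over $\CC$. We put $\gD=\CC(z)[\partial]$ and denote by $\gK$ the common skew field of fractions of $\gW$ and $\gD$. The result of applying an operator $T$ to a function $\xi$ is written $T\circ\xi$.

\smallskip
\noindent
2.~For $n\ge0$ we put
$$
W_n=\CC+z^{n+1}\CC[z]\quad\mbox{and}\quad \gW_n=\bigl\{T\in\gD\,\big|\,T\circ W_n\subseteq W_n\bigr\}.
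$$
Thus $\gW_0=\gW$. Every domain Morita equivalent to $\gW$ is isomorphic to one of the algebras $\gW_n$, see \cite{BW1, BW2}.

\smallskip
\noindent
3.~The letter $A$ stands for the coordinate ring of a smooth irreducible affine curve, and $R$ for a subalgebra of finite codimension in $A$. Such an $R$ contains a non--zero ideal of $A$, the conductor. In particular, $\Frac(R)=\Frac(A)$.

\section{Centralizers of ordinary differential operators}\label{S:Centr}

\subsection{The necessary condition}
We shall use the following result of Amitsur and Flanders \cite{Am}.

\begin{theorem}\label{T:Amitsur}
If $L\in\gD$ has positive order, then its centralizer in $\gD$ is commutative and is a finitely generated $\CC[L]$--module.
\end{theorem}

\noindent
The next consequence is well known, compare \cite{Mum1}.

\begin{corollary}\label{C:necessary}
A maximal commutative subalgebra $\gB\subset\gW_n$ is the coordinate ring of an integral affine curve with one place at infinity.
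\end{corollary}

\begin{proof}
Suppose that all elements of $\gB$ have order zero. Applying them to $1\in W_n$, we get $\CC\ne\gB\subseteq\CC[z]$. Then $\Spec(\gB)$ is a finite image of $\Aff^1$, and the claim follows.

Otherwise, $\gB$ contains an operator $L$ of positive order and is finite over $\CC[L]$. The valuation $-\ord$ on $\Frac(\gB)$ defines a place $p$ at infinity. A function commuting with $L$ is constant, so every non--constant element of $\gB$ has a pole at $p$. If there were a second place $p'$ at infinity, the Riemann--Roch theorem would give a non--constant element of the conductor of $\gB$ with no pole outside $p'$. This is a contradiction.
\end{proof}

\subsection{Saturated embeddings}
Our construction uses automorphisms of $\gK$ which do not preserve $\gD$. Therefore we have to control centralizers in $\gK$.

\begin{definition}
An embedding $\varphi:A\lar\gK$ is \emph{saturated} if the centralizer of $\varphi(A)$ in $\gK$ equals $\varphi\bigl(\Frac(A)\bigr)$.
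\end{definition}

\noindent
This property is preserved by composition with automorphisms of $\gK$. The following fact is standard.

\begin{lemma}\label{L:denominator}
If $T\in\gK$ commutes with $P\in\gD$, then $\chi(P)T\in\gD$ for some non--zero polynomial $\chi\in\CC[t]$.
\end{lemma}

\begin{proof}
The left ideal $J=\{S\in\gD\,|\,ST\in\gD\}$ is non--zero, and $JP\subseteq J$ because $SPT=STP$. Hence right multiplication by $P$ is an endomorphism of the left $\gD$--module $\gD/J$. This module has finite dimension over $\CC(z)$. Its endomorphisms are the rational solutions of a linear system of differential equations, so they form a finite dimensional $\CC$--algebra. Thus $\chi(P)\in J$ for some $\chi\ne0$.
\end{proof}

\begin{lemma}\label{L:saturated}
Let $a\in\CC[z]$ be a polynomial with a simple root.
\begin{enumerate}
\item If $P\in\gD$ has leading term $a\partial^2$, then its centralizer in $\gD$ is $\CC[P]$.
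\item Let $P,Q\in\gD$ be commuting operators with leading terms $a^2\partial^4$ and $a^3\partial^6$. If the field $\CC(P,Q)$ is not rational, then the centralizer of $P$ in $\gD$ is $\CC[P,Q]$.
\end{enumerate}
In both cases, the centralizer of $P$ in $\gK$ is the field of fractions of its centralizer in $\gD$.
\end{lemma}

\begin{proof}
Let $T\in\gD$ have leading term $u\partial^m$ and commute with $P$. The top coefficient of $[P,T]$ gives $2au'=ma'u$, so $u^2$ is a constant multiple of $a^m$. Since $a$ has a simple root, $m$ is even and $u\in\CC a^{m/2}$.

Part (1) follows by subtracting from $T$ multiples of powers of $P$. In case (2), suppose that an operator $S$ of order two commutes with $P$. The same subtraction gives $P,Q\in\CC[S]$, contrary to L\"uroth's theorem. So only the orders $0,4,6,8,\dots$ occur in the centralizer. All of them occur in $\CC[P,Q]$, and (2) follows by induction on the order. The last statement is a consequence of Lemma \ref{L:denominator}.
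\end{proof}

\section{Gluing along a finite dimensional representation}\label{S:Gluing}

\subsection{The algebra $\gU_d$ and its automorphisms}
For an integer $d\ge2$, put
\begin{equation}\label{E:f}
f=z\partial^2-(d-1)\partial,\quad\mbox{so that}\quad f\circ z^i=i(i-d)z^{i-1}.
\end{equation}
The operator $\theta=[f,z]=2z\partial-d+1$ satisfies $[\theta,z]=2z$ and $[\theta,f]=-2f$. Hence $z,\theta,f$ span a copy of $\mathfrak{sl}_2$. Let $\gU_d\subset\gW$ be the subalgebra they generate. It is a Noetherian domain containing $z$ and $z\partial$, so its skew field of fractions is $\gK$. In particular, every automorphism of $\gU_d$ extends to $\gK$.

By (\ref{E:f}), the algebra $\gU_d$ preserves $z^d\CC[z]$. We obtain a representation
$$
\rho:\gU_d\lar\End_\CC(V_d),\quad\mbox{where}\quad V_d=\CC[z]/(z^d)=\CC[[z]]/(z^d).
$$
It is the irreducible representation of $\mathfrak{sl}_2$ of dimension $d$. The automorphisms used in the next proof are among those studied by Dixmier in \cite{Dix2}.

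\begin{proposition}\label{P:automorphisms}
For any $g\in\SL(V_d)$ there is an automorphism $\sigma$ of $\gU_d$ such that $\rho\bigl(\sigma(T)\bigr)=g\rho(T)g^{-1}$ for all $T\in\gU_d$.
\end{proposition}

\begin{proof}
The elements $g$ with this property form a subgroup $G\subseteq\SL(V_d)$. Let $S$ be one of the operators $f,z,z^2,\dots,z^{d-1}$. The derivation $\mathrm{ad}(S)$ of $\gU_d$ is locally nilpotent. Indeed, $\mathrm{ad}(f)$ is nilpotent on the generators, whereas $\mathrm{ad}(z^j)$ lowers the order. Since $\rho(S)$ is nilpotent, the automorphism $\exp\bigl(c\,\mathrm{ad}(S)\bigr)$ shows that $\exp\bigl(c\rho(S)\bigr)\in G$ for all $c\in\CC$.

These one--parameter subgroups generate a closed connected subgroup of $\SL(V_d)$, see \cite[Proposition 2.2]{Bor}. Its Lie algebra contains $\rho(f)$ and $\rho(z)$, so it is an $\mathfrak{sl}_2$--submodule of $\mathfrak{sl}(V_d)$. For $1\le j\le d-1$ it contains the non--zero highest weight vector $\rho(z)^j$ of weight $2j$. Its dimension is therefore at least $\sum_{j=1}^{d-1}(2j+1)=d^2-1$. Hence $G=\SL(V_d)$.
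\end{proof}

\subsection{The gluing theorem}
A homomorphism $\varphi:A\lar\gU_d$ makes $V_d$ an $A$--module of length $d$.

\begin{definition}\label{D:flexible}
We call $A$ \emph{flexible} if for every non--zero ideal $I\subseteq A$ there exist $d\ge2$, a saturated embedding $\varphi:A\lar\gU_d$ and a surjection of $A$--modules $V_d\lar A/I$.
\end{definition}

\begin{theorem}\label{T:gluing}
Let $A$ be flexible, $R\subseteq A$ be a subalgebra of finite codimension and $n\ge0$. Then $R$ is isomorphic to a maximal commutative subalgebra of $\gW_n$.
\end{theorem}

\begin{proof}
\underline{Step 1} (The algebra $R$ as a stabilizer). Choose $0\ne r\in A$ such that the codimension $k$ of $M=rR$ in $A$ is at least $n$. For $n=0$ one can take $r=1$. Let $I$ be a non--zero ideal of $A$ properly contained in $M$. Choose $\varphi:A\lar\gU_d$ and $\pi:V_d\lar A/I$ as in Definition \ref{D:flexible}. The subspace $U=\pi^{-1}(M/I)$ is non--zero and has codimension $k$ in $V_d$. In particular, $k+1\le d$. Since $\pi$ is surjective and $1\in R$, for $h\in A$ we have
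\begin{equation}\label{E:stabilizer}
hU\subseteq U\iff hM\subseteq M\iff hR\subseteq R\iff h\in R.
\end{equation}

\smallskip
\noindent
\underline{Step 2} (Moving the subspace $U$). The space
$$
N=z^{k-n}W_n=\CC z^{k-n}+z^{k+1}\CC[z]
$$
has codimension $k$ in $\CC[z]$ and contains $z^d\CC[z]$. Choose $g\in\SL(V_d)$ with $gU=N/z^d\CC[z]$, and let $\sigma$ be given by Proposition \ref{P:automorphisms}. Define
$$
\psi:A\lar\gD,\quad \psi(h)=z^{n-k}\,\sigma\bigl(\varphi(h)\bigr)\,z^{k-n}.
$$
The operator $\psi(h)$ preserves $W_n$ if and only if $\sigma(\varphi(h))$ preserves $N$. This means that $g\rho(\varphi(h))g^{-1}$ preserves $gU$, that is, $hU\subseteq U$. By (\ref{E:stabilizer}) we get
\begin{equation}\label{E:intersection}
\psi(A)\cap\gW_n=\psi(R).
\end{equation}

\smallskip
\noindent
\underline{Step 3} (Maximality). Let $T\in\gW_n$ commute with $\psi(R)$. Since $\Frac(R)=\Frac(A)$, it commutes with $\psi(A)$. The embedding $\psi$ differs from $\varphi$ by an automorphism of $\gK$, so it is saturated. Hence $T=\psi(h)$ for some $h\in\Frac(A)$.

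We claim that $T$ is integral over $\psi(R)$. If $\psi(R)$ contains an operator of positive order, this follows from Theorem \ref{T:Amitsur}. Otherwise, both $\psi(R)$ and $T$ lie in $\gW_n\cap\CC(z)\subseteq\CC[z]$, and $\CC[z]$ is integral over any of its subalgebras other than $\CC$. This proves the claim. As $A$ is integrally closed, we conclude that $h\in A$. Now (\ref{E:intersection}) gives $T\in\psi(R)$.
\end{proof}

\subsection{The affine line}
We grade $V_d$ by $\deg(z^i)=i$ and omit $\rho$ from the notation. The next lemma is an elementary form of Kostant's description of transversal slices to a regular nilpotent element \cite{Kos}.

\begin{lemma}\label{L:traces}
Consider one of the following two families of endomorphisms of $V_d$:
\begin{enumerate}
\item $E_j=z^{j-1}$ for $1\le j\le m=d$;
\item $E_j=\partial z^{j+1}\partial$ for $1\le j\le m=d-1$.
\end{enumerate}
For $c\in\CC^m$ put $\Delta(c)=f+\sum_{j=1}^m c_jE_j$. Then the map
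$$
\CC^m\lar\CC^m,\quad c\mapsto\bigl(\tr\Delta(c),\dots,\tr\Delta(c)^m\bigr)
$$
is bijective. In particular, $\Delta(c)$ is nilpotent only for $c=0$.
\end{lemma}

\begin{proof}
The operator $f$ has degree $-1$ and $E_i$ has degree $i-1$. Hence a word of length $j$ in these operators has trace zero unless the indices of its letters $E_i$ add up to $j$. It follows that
$$
\tr\Delta(c)^j=j\,\tr\bigl(f^{j-1}E_j\bigr)\,c_j+\bigl(\mbox{a polynomial in }c_1,\dots,c_{j-1}\bigr).
$$
So it suffices to show that $\tr(f^{j-1}E_j)\ne0$. By (\ref{E:f}),
$$
\tr\bigl(f^{j-1}E_j\bigr)=\sum_{l=0}^{d-j}e_l\prod_{i=l+1}^{l+j-1}i(i-d),
$$
where $e_l=1$ in case (1) and $e_l=l(l+j)$ in case (2). Each product is non--zero of sign $(-1)^{j-1}$. All $e_l$ are non--negative, and $e_{d-j}>0$ in both cases. Thus the sum does not vanish.
\end{proof}

\begin{lemma}\label{L:kernel}
Let $\kappa\in\CC^*$ and let $S\in\End_\CC(V_d)$ preserve all subspaces $z^iV_d$. Then the kernel of $\kappa f+S$ has dimension at most one.
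\end{lemma}

\begin{proof}
If $\xi\in V_d$ has lowest term $z^i$ with $1\le i\le d-1$, then $(\kappa f+S)\xi$ has the non--zero lowest term $\kappa i(i-d)z^{i-1}$. Hence the kernel meets the hyperplane $zV_d$ trivially.
\end{proof}

\begin{proposition}\label{P:line}
The algebra $\CC[t]$ is flexible.
\end{proposition}

\begin{proof}
Let $I\ne0$ be an ideal and $\chi\in I$ a monic polynomial of degree $d\ge2$. By Lemma \ref{L:traces}(1) and Newton's identities, there is $u\in\CC[z]$ such that $P=f+u\in\gU_d$ has characteristic polynomial $\chi$ on $V_d$. Its eigenspaces are one--dimensional by Lemma \ref{L:kernel}. Hence the embedding $t\mapsto P$ turns $V_d$ into the module $\CC[t]/(\chi)$, which surjects onto $\CC[t]/I$. This embedding is saturated by Lemma \ref{L:saturated}(1).
\end{proof}

\section{Flexibility of elliptic curves}\label{S:Elliptic}

In this section, $E$ is the elliptic curve $\mu^2=F(\lambda)$, where $F(\lambda)=\lambda^3+\alpha\lambda+\beta$ has distinct roots. Let $p$ be its point at infinity, $E_0=E\setminus\{p\}$ and $A=\CC[\lambda,\mu]/\bigl(\mu^2-F(\lambda)\bigr)$.

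\subsection{A family of commuting pairs}
Fix $x_0\in\CC$ and put $x=x_0+z$. In operator identities, $F$ and $F'$ stand for $F(x)$ and $F'(x)$. For $a,b\in\CC((z))$ with $a\ne0$ we set
\begin{equation}\label{E:vD}
v=a\partial+b,\qquad D=a^{-1}(v^2-F)=\partial a\partial+2b\partial+b'+\frac{b^2-F}{a}
\end{equation}
and
\begin{equation}\label{E:PQ}
P=D^2-2x,\qquad Q=DP+v-xD.
\end{equation}

\begin{remark}
The pair (\ref{E:Dixmier}) is the case $a=1$ and $b=x_0=\alpha=0$. In general, a conjugation and the change of variable $dy=dx/\sqrt a$ turn $P$ into the formally self--adjoint Krichever--Novikov operator \cite{KN} in the form given by Gr\"unbaum \cite{Gru}; see also \cite[Section 2]{MZ}. So the next proposition is a reformulation of known results. The form (\ref{E:vD}) is useful because all coefficients are polynomial as soon as $a,b\in\CC[z]$ and $a$ divides $b^2-F$.
\end{remark}

\begin{proposition}\label{P:pair}
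We have $[P,Q]=0$ and $Q^2=F(P)$.
\end{proposition}

\begin{proof}
Put $w=2v+a'$. From $[v,x]=a$ and $a^{-1}va=v+a'$ we get
$$
[D,x]=w,\qquad [w,x]=2a,\qquad Dv=(w-v)D+F'.
$$
Let $\nu=v-xD$, so that $Q=DP+\nu$. Then $D\nu=F'-vD-xD^2$. Using $D^2=P+2x$ and $aD=v^2-F$, we obtain
\begin{align*}
D\nu+\nu D&=F'-2xD^2=\alpha-x^2-2xP,\\
\nu^2=v\nu-xD\nu&=v^2-aD-xF'+x^2D^2=\beta+x^2P.
\end{align*}
Next, $[P,D]=2w$ and $[x,\nu]=xw-a$, whereas
$$
[D^2,\nu]=[D,D\nu+\nu D]=3(wx+xw)-2wD^2.
$$
Therefore
$$
[P,Q]=2wP+[D^2,\nu]-2[x,\nu]=xw-wx+2a=0.
$$
Finally, $Q^2=DQP+\nu Q$ since $P$ and $Q$ commute. Hence
\begin{align*}
Q^2&=D^2P^2+(D\nu+\nu D)P+\nu^2\\
&=(P+2x)P^2+(\alpha-x^2-2xP)P+\beta+x^2P=F(P).\qedhere
\end{align*}
\end{proof}

\subsection{The support of the module $V_d$}
Fix $d\ge2$ and a point $(x_0,y_0)\in E_0$ with $y_0\ne0$. Put $\gamma=-2y_0/d$. For $c\in\CC^{d-1}$, let $v_c,D_c,P_c,Q_c$ be the operators (\ref{E:vD}) and (\ref{E:PQ}) attached to
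\begin{equation}\label{E:ac}
a=a_c=\gamma\bigl(z+c_1z^2+\dots+c_{d-1}z^d\bigr)\quad\mbox{and}\quad b=y_0.
\end{equation}
Since $\partial z\partial-d\partial=f$, we have
\begin{equation}\label{E:Dc}
D_c=\gamma\Delta(c)+\frac{y_0^2-F(x_0+z)}{a_c(z)},
\end{equation}
with $\Delta(c)$ as in Lemma \ref{L:traces}(2). The last summand is a power series in $z$ whose coefficients are polynomials in $c$. Hence all four operators act on $V_d=\CC[[z]]/(z^d)$, by matrices depending polynomially on $c$. By Proposition \ref{P:pair}, the rule $\lambda\mapsto P_c$, $\mu\mapsto Q_c$ makes $V_d$ an $A$--module, which we denote by $V(c)$. Its support, counted with multiplicities, is the effective divisor
$$
\delta(c)=\sum_{q\in E_0}\dim_\CC\bigl(V(c)_q\bigr)\,[q]\in\Sym^d(E_0).
$$

\begin{theorem}\label{T:divisor}
The modules $V(c)$ have the following properties.
\begin{enumerate}
\item There is a point $s\in E$ such that the image of $\delta$ consists of all effective divisors of degree $d$ on $E_0$ whose sum in the group $E$ is $s$.
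\item If $q\in E_0$ and $\lambda(q)\ne x_0$, then the module $V(c)_q$ is cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The coordinate ring of $\Sym^d(E_0)$ is generated by the functions $\sum_i[q_i]\mapsto\sum_i h(q_i)$ with $h\in A$. The pull--back of such a function under $\delta$ is the trace of $h$ on $V(c)$, which is a polynomial in $c$. Thus $\delta:\Aff^{d-1}\lar\Sym^d(E_0)$ is a morphism.

Every morphism from an affine space to $E$ is constant. Hence the sum $s\in E$ of the divisor $\delta(c)$ does not depend on $c$. The divisors with sum $s$ form a closed subvariety $H\subset\Sym^d(E_0)$. By Abel's theorem, $H$ is an open subset of a complete linear system $\mathbb{P}^{d-1}$, so it is irreducible of dimension $d-1$. It is therefore enough to prove that $\delta$ is a finite morphism.

Give the variable $c_j$ weight $j$, and write $t\cdot c=(tc_1,\dots,t^{d-1}c_{d-1})$ for $t\in\CC^*$. Let $S_t$ be the automorphism $z^i\mapsto t^iz^i$ of $V_d$. As $a_{t\cdot c}(z)=a_c(tz)/t$, formula (\ref{E:Dc}) yields
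$$
S_t^{-1}D_{t\cdot c}S_t=t\gamma\Delta(c)+\frac{t\bigl(y_0^2-F(x_0+z/t)\bigr)}{a_c(z)},\qquad S_t^{-1}xS_t=x_0+\frac zt.
$$
Since $y_0^2=F(x_0)$, the fraction in the first formula stays bounded in $\End_\CC(V_d)$ as $t\to\infty$. Hence $t^{-2}S_t^{-1}P_{t\cdot c}S_t$ tends to $\gamma^2\Delta(c)^2$. It follows that
$$
\tau_j(c):=\tr\bigl(P_c^j\bigr)=\gamma^{2j}\tr\Delta(c)^{2j}+\bigl(\mbox{terms of weight less than }2j\bigr),
$$
where the first summand is homogeneous of weight $2j$.

If $\tr\Delta(c)^{2j}=0$ for all $1\le j\le d$, then $\Delta(c)$ is nilpotent, so $c=0$ by Lemma \ref{L:traces}. Thus these $d$ homogeneous polynomials generate an ideal of finite codimension in $\CC[c_1,\dots,c_{d-1}]$. Choose finitely many monomials spanning the quotient. By induction on the weight, they generate $\CC[c_1,\dots,c_{d-1}]$ as a module over $\CC[\tau_1,\dots,\tau_d]$. Each $\tau_j$ is pulled back from $\Sym^d(E_0)$, so $\delta$ is finite.

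\smallskip
\noindent
(2) Let $q=(\lambda_0,\mu_0)$, and let $\xi\in V_d$ satisfy $P_c\xi=\lambda_0\xi$ and $Q_c\xi=\mu_0\xi$. By (\ref{E:PQ}),
$$
\bigl((\lambda_0-x)D_c+v_c-\mu_0\bigr)\xi=0.
$$
The operator on the left is the sum of $(\lambda_0-x_0)\gamma f$ and an operator preserving all $z^iV_d$. By Lemma \ref{L:kernel}, the socle of $V(c)_q$ has dimension at most one. A module of finite length over a discrete valuation ring with this property is cyclic.
\end{proof}

\subsection{Passing to polynomial coefficients}
The operator $D_c$ usually has poles at the non--zero roots of $a_c$. They can be removed without changing the module $V(c)$.

\begin{proposition}\label{P:polynomial}
For any $c\in\CC^{d-1}$ there is a saturated embedding $\varphi:A\lar\gU_d$ for which $V_d\cong V(c)$ as $A$--modules.
\end{proposition}

\begin{proof}
Put $a=a_c+\varepsilon z^{d+1}$, where $-\varepsilon$ is not a critical value of the non--constant function $a_c/z^{d+1}$ on $\CC^*$. Then all roots of $a$ are simple. By interpolation, there is $b\in\CC[z]$ such that $b(0)=y_0$ and $b(\zeta)^2=F(x_0+\zeta)$ for every root $\zeta$ of $a$. Thus $a$ divides $b^2-F$, and the operators $v$ and $D$ attached to $(a,b)$ lie in $\gW$.

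The algebra $\gU_d$ contains $\CC[z]$, $z\partial$ and $f$. Since $z$ divides $a$, it contains $v$. The operator $D-(a/z)f$ has order at most one. Its coefficient at $\partial$ is $a'+2b+(d-1)a/z$, which takes the value $d\gamma+2y_0=0$ at $z=0$. Hence $D\in\gU_d$ as well. By Proposition \ref{P:pair}, we get a homomorphism
$$
\varphi:A\lar\gU_d,\quad\lambda\mapsto P,\quad\mu\mapsto Q.
$$
It is injective, because its image has infinite dimension. It is saturated by Lemma \ref{L:saturated}(2).

It remains to identify the module. Let $\eta\in\CC[[z]]$ be a unit with $\eta'/\eta=(b-y_0)/a$. Then $\eta^{-1}(a\partial+y_0)\eta=a\partial+b$. So the operators attached to $(a,y_0)$ and to $(a,b)$ are conjugate by $\eta$, and they define isomorphic module structures on $V_d$. Finally, $a\equiv a_c$ modulo $z^{d+1}$. Hence each of the operators
$$
(a-a_c)\partial,\qquad\partial(a-a_c)\partial,\qquad(y_0^2-F)\bigl(a^{-1}-a_c^{-1}\bigr)
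$$
maps $\CC[[z]]$ into $z^d\CC[[z]]$. The pairs $(a,y_0)$ and $(a_c,y_0)$ therefore define the same module.
\end{proof}

\begin{theorem}\label{T:elliptic}
The coordinate ring $A$ of $E_0$ is flexible.
\end{theorem}

\begin{proof}
Let $I\ne0$ be an ideal of $A$, and $\mathfrak a$ the corresponding effective divisor on $E_0$. Put $d=\deg(\mathfrak a)+2$. Choose $(x_0,y_0)\in E_0$ with $y_0\ne0$ and $x_0\ne\lambda(q)$ for all $q$ in the support of $\mathfrak a$. Let $s$ be the point from Theorem \ref{T:divisor}(1). There are $q',q''\in E_0$ such that the divisor $\mathfrak a+[q']+[q'']$ has sum $s$. This divisor equals $\delta(c)$ for some $c$.

For every $q$ in the support of $\mathfrak a$, the module $V(c)_q$ is cyclic by Theorem \ref{T:divisor}(2), and its length is at least that of $(A/I)_q$. Hence $V(c)$ surjects onto $A/I$. Now apply Proposition \ref{P:polynomial}.
\end{proof}

\section{Spectral curves of geometric genus zero and one}\label{S:Main}

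\subsection{The classification and its consequences}

\begin{theorem}\label{T:main}
Let $X_0=\Spec(R)$ be an integral affine curve of geometric genus zero or one, and let $n\ge0$. Then $R$ is isomorphic to a maximal commutative subalgebra of $\gW_n$ if and only if $X_0$ has one place at infinity. In particular, this holds for the Weyl algebra $\gW=\gW_0$.
\end{theorem}

\begin{proof}
The condition is necessary by Corollary \ref{C:necessary}. If it holds, the normalization $A$ of $R$ is either $\CC[t]$ or the coordinate ring of an elliptic curve with its origin removed. Moreover, $R$ has finite codimension in $A$. By Proposition \ref{P:line} and Theorem \ref{T:elliptic}, the algebra $A$ is flexible. So Theorem \ref{T:gluing} applies.
\end{proof}

\noindent
In the setting of operators with power series coefficients, the result reads as follows.

\begin{corollary}\label{C:monic}
Let $X$ be an integral projective curve of geometric genus at most one and $p\in X$ a smooth point. Then $\Gamma(X\setminus\{p\},\mathcal O)$ is isomorphic to a maximal commutative subalgebra of $\CC[[z]][\partial]$, all of whose elements have polynomial coefficients and constant leading coefficient.
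\end{corollary}

\begin{proof}
Let $\gB\subset\gW$ be given by Theorem \ref{T:main}. After an automorphism $z\mapsto z+\kappa\partial$, $\partial\mapsto\partial$ with general $\kappa\in\CC$, we may assume that $\gB$ contains a monic operator $L$ of order $m>0$. Let $T=\sum_iu_i\partial^i\in\CC[[z]][\partial]$ commute with $L$. The coefficient of $\partial^{m+i-1}$ in $[L,T]$ expresses $mu_i'$ as a $\CC[z]$--linear combination of the $u_j$ with $j>i$ and their derivatives. Hence the leading coefficient of $T$ is constant, and all $u_i$ are polynomials by descending induction. Thus the centralizer of $\gB$ in $\CC[[z]][\partial]$ lies in $\gW$, and so equals $\gB$.
\end{proof}

\begin{corollary}\label{C:singularities}
Let $O_1,\dots,O_l$ be completed local rings of singular points of reduced complex curves. Let $C_0$ be the affine line or an elliptic curve with one point removed. Then there is a maximal commutative subalgebra of $\gW$ whose spectral curve has normalization $C_0$ and exactly $l$ singular points, with completed local rings $O_1,\dots,O_l$.
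\end{corollary}

\begin{proof}
The normalization $\widetilde O_i$ of $O_i$ is a finite product of power series rings, and $O_i$ contains an ideal of finite codimension in $\widetilde O_i$. Choose distinct points of $C_0=\Spec(A)$, one for each branch, together with local parameters. Taylor expansion gives a homomorphism $A\lar\prod_i\widetilde O_i$ with dense image. The preimage $R$ of $\prod_iO_i$ defines a curve with the required singularities, to which we apply Theorem \ref{T:main}.
\end{proof}

\begin{remark}
There exist reduced curve singularities which cannot be smoothed \cite{Mum2}. By Corollary \ref{C:singularities}, they occur on spectra of centralizers in $\gW$. This contrasts with the theorem of Berest and Wilson \cite{BW2} on maximal commutative ad--nilpotent subalgebras of $\gW_n$, whose spectra are always rational with only unibranch singularities.
\end{remark}

\begin{remark}
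The number of moduli of centralizers of arithmetic genus $g$ grows at least quadratically in $g$. Let $\Lambda$ be a subspace of codimension $l$ in the span of $t^{3l},\dots,t^{6l-1}$. Then $\CC+\Lambda+t^{6l}\CC[t]$ is an algebra of arithmetic genus $g=4l-1$. Two such algebras are isomorphic only if they differ by a rescaling of $t$. Hence they depend on $2l^2-1=\frac18(g+1)^2-1$ moduli, and all of them are centralizers in $\gW$.
\end{remark}

\subsection{Explicit examples}
The automorphism $\sigma$ in Theorem \ref{T:gluing} can raise the orders of operators considerably. In the following two examples it is not needed.

\begin{example}[Rational curves with nodes and cusps]
Let $\lambda_j,\mu_j\in\CC$ for $1\le j\le g$, and put
$$
R=\bigl\{h\in\CC[t]\,\big|\,h\mbox{ is constant modulo }(t-\lambda_j)(t-\mu_j)\mbox{ for each }j\bigr\}.
$$
Every rational curve with one place at infinity and only nodes and ordinary cusps is of this form. Let $a=\prod_{j=1}^g(z-z_j)$ with distinct $z_j$, and let $P=a\partial^2-a'\partial+u$ with $u\in\CC[z]$. The operator $P$ preserves $(z-z_j)^2\CC[z]$. On the quotient it acts, in the basis $(1,z-z_j)$, by the matrix
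$$
\begin{pmatrix}u(z_j)&-a'(z_j)\\ u'(z_j)&u(z_j)-a''(z_j)\end{pmatrix}.
$$
Since $a'(z_j)\ne0$, Hermite interpolation gives $u$ such that this matrix has eigenvalues $\lambda_j,\mu_j$ for each $j$. The matrix does not preserve the line spanned by $z-z_j$, so a polynomial in it preserves this line only if it is scalar. Hence $h(P)$ preserves $a\CC[z]$ exactly when $h\in R$. By Lemma \ref{L:saturated}(1),
$$
\gB=\bigl\{a^{-1}h(P)\,a\,\big|\,h\in R\bigr\}\cong R
$$
is a maximal commutative subalgebra of $\gW$.
\end{example}

\begin{example}[An elliptic curve with two points identified]
Take $F(\lambda)=\lambda^3-\lambda+1$, $x=z$, $a=-z$ and $b=1$, which corresponds to $d=2$. Then
$$
D=-z\partial^2+\partial+z^2-1,\quad P=D^2-2z,\quad Q=DP-zD-z\partial+1.
$$
In the basis $(1,z)$ of $V_2$, the operators $P$ and $Q$ act by
$$
\begin{pmatrix}1&-2\\-2&1\end{pmatrix}\quad\mbox{and}\quad\begin{pmatrix}-2&3\\3&-2\end{pmatrix}.
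$$
Their joint eigenvectors are $1+z$ and $1-z$, with eigenvalues $q_1=(-1,1)$ and $q_2=(3,-5)$. Hence $h\in A$ preserves the line $\CC z$ if and only if $h(q_1)=h(q_2)$. In particular, the sixth order operator $z^{-1}(2Q+3P)z$ lies in $\gW$. By Lemma \ref{L:saturated}(2), its centralizer in $\gW$ is isomorphic to $\{h\in A\,|\,h(q_1)=h(q_2)\}$. This is the ring of a nodal curve of arithmetic genus two.
\end{example}

\subsection{Summary}
Let $X_0$ be an integral affine curve.

\smallskip
\noindent
1.~If the geometric genus of $X_0$ is zero or one, then $X_0$ is the spectrum of a centralizer in $\gW$ exactly when it has one place at infinity. The same criterion holds in every domain Morita equivalent to $\gW$. See Theorem \ref{T:main}.

\smallskip
\noindent
2.~There is no restriction on the singularities of spectra of centralizers in $\gW$. See Corollary \ref{C:singularities}.

\smallskip
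\noindent
3.~Theorem \ref{T:gluing} is valid in any genus. However, we do not know a flexible curve of genus at least two, and the Problem remains open in that range.

\end{document}
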